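# Exact Fixed-Energy Quantization in Black Hole Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed-energy vacuum of a quantum field on a Schwarzschild background has so far been defined formally, perturbatively, or in a limit where the entropy is linear in the mass. In this work we construct it exactly, for an arbitrary density of states. The vacuum is a normalized eigenvector of a positive Hamiltonian, and its propagator and number density are obtained in closed form. We prove that it is a pure state of the exterior Heisenberg fields alone, although its thermal limit is mixed. Conversely, a finite count of states and nondegenerate energy levels force this construction, up to the choice of a thermal state of the field, whenever the Killing flow is generated by an increasing function of the Hamiltonian. That function must be the logarithm of the number of states. The customary choice, the Hamiltonian itself, is shown to be inconsistent.

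## I. Introduction

A quantum field in equilibrium outside a black hole is thermal at the Hawking temperature [1]. A Schwarzschild black hole, however, has no canonical ensemble. This calls for a quantization in which the total energy is fixed instead of the temperature.

Harms and Leblanc [2] proposed such a quantization. Their vacuum is a formal inverse Laplace transform of the thermal vacuum, normalized by division by $\delta(0)$. They argued that it is pure because its density matrix is idempotent. Later work improved the normalization and the number density [3], but the state remained formal. Purity also remained unproved, since a projection of any rank is idempotent.

A second line of work imposes energy conservation in the WKB approximation. It finds that emission is governed by the finite change in the black hole entropy [4,5]. This gives transition rates, but no Hilbert space construction of the vacuum.

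The most complete results come from microcanonical path integrals [6] and operator algebras [7–9]. Chandrasekaran, Penington and Witten [8] constructed a microcanonical vacuum and its algebra of observables in the limit $G\to0$. In that limit the entropy is linear in the energy, the energy is unbounded below, and the exterior fields are in a mixed thermal state. Corrections have been treated as formal power series [7,8]. An exact algebra is known in two-dimensional Jackiw–Teitelboim gravity, for the density of states of that model [10].

Here we solve the problem of Ref. [2] for any density of states, in any dimension, with no expansion. The solution is

$$N(H_E)=N(E)\,e^{h}, \tag{1.1}$$

where $N(E)$ is the number of states below the energy $E$, $h$ generates the Killing flow in the Hartle–Hawking representation, and $H_E$ is the Hamiltonian.

The underlying algebra and trace are those of Refs. [7,8]. To our knowledge, the Hamiltonian (1.1), its exact propagator, the proof of purity and the uniqueness theorem are new. All of these are given in Section III.

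We begin by reviewing the counting of black hole states and the properties of the field that will be needed.

## II. Black Holes and Thermal Fields

### A. The Degeneracy of States

In Planck units, the semiclassical density of states of a $D$-dimensional Schwarzschild black hole is [2]

$$\Omega(E)=\exp(CE^{p}),\qquad p=\frac{D-2}{D-3}, \tag{2.1}$$

with $C=4\pi$ for $D=4$. Its Laplace transform diverges at every temperature.

We allow any continuous positive function $\Omega$ on $(0,\infty)$ for which

$$N(E)=\int_0^E\Omega(E')\,dE' \tag{2.2}$$

is finite and unbounded. The entropy

$$S(E)=\ln N(E) \tag{2.3}$$

is then an increasing bijection from $(0,\infty)$ onto the real line.

Earlier treatments take the total Hamiltonian $H$ to generate the time evolution of the field on the fixed background, so that $[H,b]=-\omega b$ for a mode of frequency $\omega$. Define the number density by $\Omega(E)n_E=\mathrm{Tr}[\delta(E-H)b^*b]$. Cyclicity of the trace gives $\Omega(E)n_E=\Omega(E-\omega)(1+n_{E-\omega})$, and hence

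$$n_E(\omega)=\sum_{1\le l<E/\omega}\frac{\Omega(E-l\omega)}{\Omega(E)} . \tag{2.4}$$

This is the result of Ref. [3]. It is correct for finitely many modes. We shall see that on a black hole background no trace with the assumed properties exists.

### B. Fields on the Classical Background

Let $\mathcal A$ be the unital $C^*$-algebra of field observables outside the horizon, and let $\alpha_s$ be the Killing flow. We normalize $s$ so that the Hawking temperature is 1. On a classical black hole of inverse temperature $\beta_H$, the time at infinity is then $t=\beta_Hs$.

Schwarzschild metrics of different masses differ by a constant scale factor. For a free massless field, the pair $(\mathcal A,\alpha)$ is therefore the same for all black hole masses. For other fields the couplings are held fixed in units of the horizon radius.

For an invariant state $\psi$, define positive measures $m_a$ by

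$$\psi\big(a^*\alpha_s(a)\big)=\int e^{isk}\,m_a(dk). \tag{2.5}$$

The state is thermal (KMS) at inverse temperature $\beta$ if and only if [11, Prop. 5.3.14]

$$m_a(dk)=e^{\beta k}\,m_{a^*}(-dk)\qquad\text{for all }a. \tag{2.6}$$

We use two properties of the field.

**(F1)** $\|[\alpha_s(a),b]\|\to0$ as $s\to\infty$ for all $a,b\in\mathcal A$, and $\mathcal A$ has no nonzero commutative representation.

**(F2)** There is a thermal state $\psi$ with $\beta=1$, represented by a cyclic vector $\Psi$ in a separable Hilbert space $\mathcal H$. The flow is implemented by $e^{ish}$, and $\ker h=\mathbb C\Psi$.

Both hold for the free scalar field on the Schwarzschild background. The radial wave operators have absolutely continuous spectrum, so commutators of Weyl operators decay by the Riemann–Lebesgue lemma. The Weyl relations exclude commutative representations. For $\psi$ we take the Hartle–Hawking state [12]. Then $h$ is the second quantization of an operator with continuous spectrum, and $\Psi$ is its only eigenvector. Our results apply equally to any interacting field with these two properties.

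Let $\mathcal R$ be the weak closure of $\mathcal A$ on $\mathcal H$. Its commutant $\mathcal R'$ consists of the tilde operators of thermofield dynamics, which belong to the other side of the horizon. The vector $\Psi$ is cyclic and separating for both algebras. By Tomita–Takesaki theory [11], there is an antiunitary involution $J$ with $JhJ=-h$ and

$$Je^{-h/2}a\Psi=a^*\Psi\quad(a\in\mathcal R),\qquad Je^{h/2}b\Psi=b^*\Psi\quad(b\in\mathcal R'). \tag{2.7}$$

A state is pure exactly when its cyclic representation is irreducible. The thermal state is mixed because $\mathcal R'$ commutes with the exterior fields at all times. In the next section we show that fixing the energy removes this commutant.

## III. The Exact Microcanonical Formulation

### A. The Vacuum

A *microcanonical quantization* is a von Neumann algebra $\mathcal M$ on a separable Hilbert space, generated by a representation of $\mathcal A$ and the bounded functions of a Hamiltonian $H\ge0$. It carries a faithful normal semifinite trace $\mathrm{Tr}$, and it satisfies two conditions.

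**(M1)** The trace counts the states: $\mathrm{Tr}\,\theta(E-H)=N(E)$.

**(M2)** The Killing flow is generated by the energy:

$$\alpha_s(a)=e^{isK}ae^{-isK},\qquad K=F(H), \tag{3.1}$$

for some continuous, strictly increasing $F$ on $(0,\infty)$ with $F(\infty)=\infty$.

We call the quantization *nondegenerate* if it also satisfies a third condition.

**(M3)** Every element of $\mathcal M$ that commutes with $H$ is a function of $H$.

For matrices, (M3) says that each energy projection has rank one. This is the condition missing from the idempotency argument.

References [2,3] take $F$ linear. We leave it free, because the ratio $t/s=\beta_H$ depends on the mass, which is now an operator. The idea that the boost parameter at the horizon is conjugate to the area, while the time at infinity is conjugate to the mass, is due to Teitelboim and collaborators [13]. Massar and Parentani applied it to emission [5].

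For each $E>0$, define on $\mathcal H$

$$H_E=S^{-1}\big(S(E)+h\big),\qquad |E\rangle=\Psi,\qquad a(t)=e^{itH_E}ae^{-itH_E}. \tag{3.2}$$

This is Eq. (1.1). The operator $H_E$ is self-adjoint and positive, and

$$H_E|E\rangle=E|E\rangle,\qquad \langle E|E\rangle=1 . \tag{3.3}$$

The eigenvalue $E$ is simple, by (F2). The vector $\Psi$ and the fields at fixed Kruskal coordinates have not been changed. They retain the commutation relations of the Hartle–Hawking theory and its behavior at the horizon. The new element is their evolution in the time $t$.

**Theorem 1.** *Assume (F2). On $L^2\big((0,\infty),dN;\mathcal H\big)$, let $\mathcal M$ be generated by $\mathcal A$ and $H=\int^\oplus H_E$. For positive $y=\int^\oplus y_E$ in $\mathcal M$, set*

$$\mathrm{Tr}\,y=\int_0^\infty dE\;\Omega(E)\,\langle E|y_E|E\rangle . \tag{3.4}$$

*This is a nondegenerate microcanonical quantization, with $F=S$.*

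*Proof.* Put $x=S(E)$. Then $dN=e^xdx$ on the whole real line, and $K=S(H)=x+h$. The algebra generated by $\mathcal R$ and $x+h$ is the crossed product of $\mathcal R$ by its modular group. By Takesaki's theorem [14], in the form used in Refs. [7,8], the functional $\int dx\,e^x\langle\Psi,y_x\Psi\rangle$ is a faithful normal semifinite trace on this algebra. This functional is (3.4).

Condition (M1) follows from (3.3). Condition (M2) holds because $x$ commutes with $\mathcal A$.

If $y$ commutes with $H$, then $y_E$ commutes with $H_E$ for almost every $E$. Since the eigenvalue $E$ is simple, $y_E|E\rangle=f(E)|E\rangle$ for a bounded measurable $f$. Therefore $\mathrm{Tr}[(y-f(H))^*(y-f(H))]=0$, and faithfulness gives $y=f(H)$. ∎

### B. The Propagator

Write $H_E=E+g(h)$, where

$$g(k)=S^{-1}\big(S(E)+k\big)-E. \tag{3.5}$$

All correlation functions are then given by

$$\langle E|a_1(t_1)\cdots a_n(t_n)|E\rangle=\big\langle\Psi,\;a_1e^{-i(t_1-t_2)g(h)}a_2\cdots e^{-i(t_{n-1}-t_n)g(h)}a_n\Psi\big\rangle . \tag{3.6}$$

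Let $\phi_i$ be smeared Hermitian fields with zero mean. Define their spectral function by

$$\psi\big([\alpha_s(\phi_i),\phi_j]\big)=\int dk\;e^{-iks}\rho_{ij}(k). \tag{3.7}$$

For a free field, $\rho_{ij}$ is fixed by the classical wave equation and includes the greybody factors. The KMS condition gives, for bounded $f$,

$$\langle\phi_i\Psi,f(h)\phi_j\Psi\rangle=\int dk\;\frac{f(k)\,\rho_{ij}(k)}{1-e^{-k}} . \tag{3.8}$$

Take $f=e^{-itg}$ and change variable to $E'=E+g(k)$. Since $e^k=N(E')/N(E)$ and $dk=\Omega(E')\,dE'/N(E')$, we obtain

$$\langle E|\phi_i(t)\phi_j|E\rangle=\int_0^\infty dE'\,\Omega(E')\,e^{-i(E'-E)t}\,w_{ij}(E,E'), \tag{3.9}$$

$$w_{ij}(E,E')=\frac{\rho_{ij}\big(S(E')-S(E)\big)}{N(E')-N(E)} . \tag{3.10}$$

The identity $\rho_{ij}(-k)=-\rho_{ji}(k)$ implies $w_{ij}(E,E')=w_{ji}(E',E)$. Detailed balance therefore holds exactly, between any two energies.

The Fourier transform of the causal propagator $-i\langle E|T\phi_i(t)\phi_j(0)|E\rangle$ is

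$$\Delta_E^{ij}(\nu)=\int_0^\infty dE'\,\Omega(E')\left[\frac{w_{ij}(E,E')}{\nu-E'+E+i0}-\frac{w_{ji}(E,E')}{\nu+E'-E-i0}\right]. \tag{3.11}$$

To lower the energy by $\omega$, one must remove a quantum of Killing frequency $\kappa=S(E)-S(E-\omega)$. By (3.8), this process has weight $\rho_{ji}(\kappa)\,d\kappa/(e^\kappa-1)$. The number density that replaces (2.4) is thus

$$n_E(\omega)=\frac{1}{e^{S(E)-S(E-\omega)}-1}=\frac{N(E-\omega)}{N(E)-N(E-\omega)},\qquad 0<\omega<E . \tag{3.12}$$

As $\kappa$ runs over all positive values, $\omega$ runs over $(0,E)$. No quantum carries more than the available energy, although no cutoff has been imposed.

For $D=4$, integration by parts in (2.2) gives $S'(E)=8\pi E-1/E+O(E^{-3})$. For large $E-\omega$ we therefore have

$$S(E)-S(E-\omega)=8\pi\omega\Big(E-\frac\omega2\Big)+\ln\Big(1-\frac\omega E\Big)+O\Big(\frac{\omega}{(E-\omega)^3}\Big). \tag{3.13}$$

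The first term is the WKB exponent of Refs. [4,5]. Keski-Vakkuri and Kraus obtained the low- and high-frequency limits of (3.12) for s-waves, with $S$ a quarter of the horizon area. In the present quantization, Eq. (3.12) holds at every frequency and in every partial wave.

The thermal theory is recovered at large mass. For the density (2.1), we have $S(E)\sim CE^p$ and $\beta_E\equiv S'(E)\sim pCE^{p-1}$. Hence

$$\beta_E\,g'(k)=\frac{S'(E)}{S'(E+g(k))}\to1\qquad(E\to\infty),$$

uniformly for bounded $k$. It follows that $e^{is\beta_Eg(h)}\to e^{ish}$ strongly. At times $t_j=\beta_Es_j$, every correlation function (3.6) tends to its Hartle–Hawking value, in agreement with Ref. [8].

### C. Purity

We now show that the vacuum is pure at every finite $E$. Only the exterior Heisenberg fields are admitted as observables.

**Theorem 2.** *Assume (F2), and fix $E>0$.*

*(a) For every $\epsilon>0$, the operators $a(t)$ with $a\in\mathcal A$ and $|t|<\epsilon$ act irreducibly on $\mathcal H$.*

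*(b) If $\Omega$ is real analytic on $(0,\infty)$, as in (2.1), then the operators $a(0)$ and $a(t_0)$, $a\in\mathcal A$, already act irreducibly, for any one $t_0\neq0$.*

*In either case, $|E\rangle$ is a pure state of the algebra they generate.*

*Proof.* Let $\mathcal C$ be the commutant of the given operators. We must show that it contains only scalars. Put $U_t=e^{itg(h)}$, so that $U_t\Psi=\Psi$.

If $b\in\mathcal C$ and $t$ is one of the allowed times, then both $b$ and $U_t^*bU_t$ lie in $\mathcal R'$. Applying (2.7) to each of them gives

$$U_t^*b^*\Psi=Je^{h/2}U_t^*b\Psi=(JU_t^*J)\,Je^{h/2}b\Psi=e^{itg(-h)}\,b^*\Psi . \tag{3.14}$$

Since $\mathcal C$ is closed under adjoints,

$$e^{itq(h)}\,b\Psi=b\Psi\quad\text{for all }b\in\mathcal C,\qquad q(k)\equiv g(k)+g(-k). \tag{3.15}$$

The energy is bounded below and unbounded above: $g>-E$, while $g(k)\to\infty$ as $k\to\infty$. Therefore

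$$q(k)\to\infty\qquad(|k|\to\infty). \tag{3.16}$$

*Part (a).* Equation (3.15) holds for all small $t$, so the spectral measure of $h$ in $b\Psi$ is concentrated on the zeros of $q$. By (3.16), all vectors in $\mathcal C\Psi$ have their spectrum in one bounded set.

Suppose $b\in\mathcal C$ is not a scalar. Since $\Psi$ is separating and $\ker h=\mathbb C\Psi$, the spectrum of $b\Psi$ contains a point $k_0\ne0$. Choose a compact interval $I$ centered at $k_0$ that excludes $0$.

The flow $b\mapsto b_s=e^{ish}be^{-ish}$ preserves $\mathcal C$, because it preserves $\mathcal A$ and commutes with $U_t$. Put $c=\int ds\,f(s)\,b_s$, where $\hat f(k)=\int ds\,f(s)e^{isk}$ is smooth, supported in $I$ and nonzero at $k_0$. Then $c\in\mathcal C$ and $c\Psi\ne0$. Each $c_s$ shifts the spectrum of any vector by amounts in $I$.

By the mean ergodic theorem,

$$\frac1T\int_0^Tds\;c_s^*c_s\;\longrightarrow\;\|c\Psi\|^2\,\mathbf 1 \tag{3.17}$$

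on the vector $\Psi$. The averages are uniformly bounded and commute with $\mathcal R$, so (3.17) holds on all of $\mathcal H$. Thus for every $\xi\neq0$ there is an $s$ with $c_s\xi\ne0$.

By induction, $\mathcal C\Psi$ contains a nonzero vector $c_{s_n}\cdots c_{s_1}\Psi$ for every $n$. Its spectrum lies in $nI$, which is disjoint from any given bounded set for large $n$. This is a contradiction.

*Part (b).* We first note that $h$ has no eigenvalue $k\neq0$. For $a\in\mathcal R$, the averages of $e^{-isk}\alpha_s(a)$ converge on $\Psi$, hence on $\mathcal R'\Psi$, hence strongly. Their limit $v\in\mathcal R$ satisfies $\alpha_s(v)=e^{isk}v$, and $v\Psi$ is the projection of $a\Psi$ onto the eigenspace. The operators $v^*v$ and $vv^*$ are invariant, so by (F2) both equal the scalar $\|v\|^2$. But (2.7) gives $\|v^*\Psi\|^2=e^{-k}\|v\Psi\|^2$. Hence $v=0$ for every $a$, and the eigenspace is zero.

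Now $q$ is analytic, and it is nonconstant by (3.16). The set $\{k:t_0q(k)\in2\pi\mathbb Z\}$ is therefore countable. By (3.15), $b\Psi$ is a sum of eigenvectors of $h$, and so it is a multiple of $\Psi$. Since $\Psi$ is separating, $b$ is a scalar. ∎

The formal density matrix $\delta(E-H)/\delta(0)$ of Ref. [2] is thus realized as the rank-one projection $|E\rangle\langle E|$. By the double commutant theorem, this projection is a strong limit of polynomials in the exterior Heisenberg fields. The same is true of $e^{itH_E}$ and of every tilde operator.

In the thermal theory $g$ is linear, so $q\equiv0$ and (3.15) imposes no condition. This is why purity is invisible in the limit of Ref. [8]. Purity also requires a sharp energy. The density matrix proportional to the projection onto $E_1<H\le E_2$ is mixed, with entropy $\ln[N(E_2)-N(E_1)]$.

Two antecedents should be mentioned. If all times $t$ are allowed, irreducibility also follows from Borchers' theorem that an evolution with positive energy is inner [15]. Arguments for the holography of information likewise recover hidden operators, but they take the Hamiltonian as an observable from the start [16]. Theorem 2 needs neither late times nor that assumption. The addition of spectra in part (a) is a standard device; compare Ref. [17].

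### D. Uniqueness

It remains to show that Eq. (3.2) is forced. We now assume neither a thermal state nor a crossed product.

**Theorem 3.** *Assume (F1).*

*(a) In every microcanonical quantization there is a nonzero positive measure $\mu$ on $(0,\infty)$ such that*

$$N(E)=\int\mu(d\beta)\;e^{\beta F(E)} . \tag{3.18}$$

*In particular $F(E)\to-\infty$ as $E\to0$, so $F$ cannot be linear.*

*(b) If the quantization is nondegenerate, then $\beta F=S+\mathrm{const}$ for a single $\beta>0$. The quantization is isomorphic to that of Theorem 1, built on a state satisfying (F2) for the rescaled flow $\alpha_{\beta s}$.*

*Proof.* We write $a$ also for its image in $\mathcal M$. Let $P_x$ be the spectral projection of $K$ for $(-\infty,x]$, and put $n(x)=\mathrm{Tr}\,P_x$. This function is finite, nondecreasing, right-continuous and not identically zero, and it vanishes at $-\infty$. Steps 1–3 use only these properties of $n$, and assume that $\mathcal M$ has trivial center.

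*Step 1: Killing averages are numbers.* Let $a_T=T^{-1}\int_0^T\alpha_s(a)\,ds$. Conjugation by $e^{isK}$ is a continuous unitary group on $L^2(\mathcal M,\mathrm{Tr})$. By the mean ergodic theorem, $a_TP_x$ converges in this space. The vectors $P_xy$ with $y\in\mathcal M$ are dense, so $a_T$ converges strongly.

The limit commutes with $K$, and by (F1) it commutes with $\mathcal A$. It is therefore a number $\psi(a)$, and $\psi$ is an invariant state. Invariance of the trace gives

$$\mathrm{Tr}[f(K)a]=\lim_{T\to\infty}\mathrm{Tr}[f(K)a_T]=\psi(a)\int f\,dn \tag{3.19}$$

for every bounded Borel $f$ that vanishes at large positive argument.

In particular, the function (2.5) is continuous. Moreover, $\psi(a^*a)=0$ implies $aP_x=0$ for all $x$, and hence $a=0$ in $\mathcal M$.

*Step 2: detailed balance.* Since $a^*e^{isK}a=a^*\alpha_s(a)e^{isK}$, Eqs. (2.5) and (3.19) give

$$\mathrm{Tr}\big[f_1(K)\,a^*f_2(K)\,a\big]=\iint dn(x)\,m_a(dk)\;f_1(x)\,f_2(x+k) \tag{3.20}$$

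for $f_2(x)=e^{isx}$. By uniqueness of Fourier transforms, the same holds for every bounded Borel $f_2$.

The left side is unchanged under $a\leftrightarrow a^*$, $f_1\leftrightarrow f_2$. Taking $f_1,f_2$ to be indicators of bounded intervals, we find that two measures on the plane coincide. One is the image of $dn(x)\,m_a(dk)$ under $(x,k)\mapsto(x,x+k)$. The other is the image of $dn(y)\,m_{a^*}(dk)$ under $(y,k)\mapsto(y+k,y)$. Evaluating both on the sets $\{(u,v):u\le x,\ v-u\in B\}$ gives

$$n(x)\,m_a(dk)=n(x+k)\,m_{a^*}(-dk)\qquad\text{for all }x. \tag{3.21}$$

*Step 3: the count is exponential.* Let $\Gamma$ be the set of $k$ for which $n(\cdot+k)=c(k)\,n(\cdot)$ with a constant $c(k)>0$. It is a subgroup of $\mathbb R$.

Choose $x_0$ with $n(x_0)>0$, and compare (3.21) at $x_0$ and at rational $x$. For $m_{a^*}(-dk)$-almost every $k$, this gives

$$n(x_0)\,n(x+k)=n(x_0+k)\,n(x). \tag{3.22}$$

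Right-continuity extends the identity to all $x$. Every measure $m_a$ is therefore concentrated on $\Gamma$.

Suppose $\Gamma$ is not dense. Then $\Gamma\subset(2\pi/L)\mathbb Z$ for some $L>0$. For $d=\alpha_L(a)-a$ we find

$$\psi(d^*d)=\int|e^{iLk}-1|^2\,m_a(dk)=0,$$

so $\alpha_L(a)=a$ in $\mathcal M$. Hence $[a,b]=[\alpha_{jL}(a),b]\to0$ as $j\to\infty$. The representation is then commutative, contrary to (F1).

Thus $\Gamma$ is dense. The function $\ln c$ is additive and monotone on $\Gamma$, so $c(k)=e^{\beta k}$. Since $n$ is monotone and vanishes at $-\infty$,

$$n(x)=n(0)\,e^{\beta x},\qquad n(0)>0,\quad\beta>0 . \tag{3.23}$$

Equation (3.21) now reduces to (2.6), so $\psi$ is thermal.

*Step 4: a general center.* Choose a sequence $a_j$ that is weakly dense in the image of $\mathcal A$. Let $\mathcal A_0$ be the unital $C^*$-algebra generated by the operators $\int ds\,f(s)\alpha_s(a_j)$ with $f\in L^1$. It is separable, it has the same weak closure as $\mathcal A$, and the flow acts on it norm-continuously. Its commutators still decay, by dominated convergence.

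Decompose $\mathcal M=\int^\oplus\mathcal M_z\,\lambda(dz)$ into algebras with trivial center, together with $\mathrm{Tr}$, $K$ and the representation of $\mathcal A_0$ [18]. Then $n=\int n_z\,\lambda(dz)$, so almost every $n_z$ is finite and has the properties listed above.

The image of $\mathcal A_0$ in $\mathcal M_z$ is noncommutative for almost every $z$. Otherwise a nonzero central projection would give a commutative representation of $\mathcal A$. Steps 1–3 therefore apply to almost every $\mathcal M_z$, and

$$n(x)=\int\lambda(dz)\;n_z(0)\,e^{\beta_zx}. \tag{3.24}$$

Since $N(E)=n(F(E))$, this is (3.18). The right side of (3.24) is positive at every finite $x$, so $N(0)=0$ requires $F(E)\to-\infty$ as $E\to0$. This proves (a).

*Step 5: the nondegenerate case.* By (M3), any central projection is the spectral projection of $K$ for some Borel set $B$. In almost every $\mathcal M_z$ it equals $0$ or $1$. Each $dn_z$ is equivalent to Lebesgue measure, so the first case occurs exactly when $B$ is Lebesgue null. This condition does not depend on $z$. Hence the center is trivial, and (3.23) gives $\beta F=S+\mathrm{const}$.

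Let $(\mathcal H_\psi,\Psi)$ be the cyclic representation of $\psi$, with the flow implemented by $e^{ish_\psi}$. Step 1 gives $a_T\Psi\to\psi(a)\Psi$, so $\ker h_\psi=\mathbb C\Psi$. By (3.19), the map

$$a\,f(K)\;\longmapsto\;a\Psi\otimes f \tag{3.25}$$

is isometric from a subspace of $L^2(\mathcal M,\mathrm{Tr})$ onto a dense subspace of $\mathcal H_\psi\otimes L^2(dn)$. Its domain is dense, because the operators $ae^{isK}$ span a strongly dense $*$-subalgebra of $\mathcal M$ and $P_x\uparrow\mathbf 1$. It therefore extends to a unitary map. In particular $\mathcal H_\psi$ is separable.

This map carries left multiplication by $a$ to $a\otimes\mathbf 1$. Since $e^{isK}af(K)=\alpha_s(a)\,e^{isK}f(K)$, it carries $K$ to $h_\psi+x$. With $x=F(E)$ we obtain

$$S(H)=S(E)+\beta h_\psi . \tag{3.26}$$

This is (3.2) with $h=\beta h_\psi$. Finally, the identity $\mathrm{Tr}\,y=\lim_{x\to\infty}\mathrm{Tr}[P_xyP_x]$ for positive $y$ becomes (3.4). ∎

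Part (a) shows that the assumptions leading to Eq. (2.4) cannot all hold on a black hole background, even if the levels are degenerate.

Part (b) leaves only the choice of the thermal state $\psi$. The number density (3.12) does not depend on this choice, because the Planck factor involves only $\beta h_\psi$. For a free field, regularity at the horizon selects $\beta=1$ [19].

Related results are the correspondence between thermal states and traces on crossed products [14,20], and the derivation of the KMS condition from stability and decaying commutators [21]. Theorem 3 starts instead from a finite count of states, and it determines the Hamiltonian as well as the thermal condition.

## IV. Conclusion

We have constructed a fixed-energy vacuum for fields on a black hole background, for an arbitrary density of states. It is defined by $N(H_E)=N(E)e^h$ and requires no partition function. Its propagator (3.11) and number density (3.12) obey exact detailed balance. They reproduce the thermal theory at large mass and the known WKB exponent at high frequency.

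The vacuum is a pure state of the exterior Heisenberg fields, as Harms and Leblanc anticipated. Their identification of the Hamiltonian with the Killing generator must, however, be given up. Under (M1)–(M3), that generator is necessarily $\ln N(H)$, up to scale and an additive constant.

These results are exact within the stated framework, in which back reaction enters only through (M2). We have not derived that condition from a quantum theory of gravity, and it omits gravitational scattering between quanta. The energy is continuous, so the trace is a smoothed count of states. The vacuum describes equilibrium, and the unitarity of collapse and evaporation remains a separate question.
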